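\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ll}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Optimal regularity of the limit law in BPRE]{Optimal regularity of the limit law of a branching process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Let $Z_n$ be a supercritical branching process in a stationary and ergodic environment, with offspring means $m_n$ satisfying $0<\E\log m_0<\infty$. Damek, Gantert and Kolesko showed that the martingale limit $W$, if it is not degenerate, is absolutely continuous on $(0,\infty)$ given the environment. We treat the Seneta--Heyde limit, which is a multiple of $W$ unless $W$ vanishes identically. With no further moment assumption we prove that it has a strictly positive density $u$ on $(0,\infty)$, and we determine the exact H\"older exponent $\alpha$ of $xu(x)$. A moment of order $\beta$ raises the smoothness on $(0,\infty)$ to $\alpha+2(\beta-1)$, and this is best possible. We also prove a quenched local limit theorem, with a necessary and sufficient condition for its almost sure version, and show that absolute continuity can fail when $\E\log m_0=\infty$.

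\section{Introduction and statement of the main result}

For a supercritical Galton--Watson process with finite mean, the local structure of the limit law is classical. Whether or not the $Z\log Z$ condition holds, the suitably normalized population converges to a variable with a continuous positive density on $(0,\infty)$, and there is a local limit theorem; see \cite{A71,AN,Dubuc,DS}.

Less is known in a random environment. Following earlier work of Kaplan \cite{Kaplan}, Damek, Gantert and Kolesko \cite{DGK} proved that in a stationary and ergodic environment the quenched law of the martingale limit $W$ is $\delta_0$, or $\delta_1$, or absolutely continuous apart from an atom at $0$. Their proof also gives continuity of the density on $(0,\infty)$. It gives no information on the surviving population when $W$ vanishes identically. Recently Chen and Zhang \cite{CZ} considered i.i.d.\ environments without deaths and with uniform bounds on the means and on a higher moment. They obtained polynomial decay of the quenched characteristic function and found the left tail of the annealed density. Here we work with general stationary and ergodic environments, cover the case $W=0$, and find the optimal order of smoothness.

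Let $\xi=(\xi_n)_{n\ge0}$ be a stationary and ergodic sequence of probability measures on $\{0,1,2,\dots\}$, and let $T$ be the shift. Denote the generating function of $\xi_n$ by $f_n$ and its mean by $m_n$, and put
$$M_n=m_0\cdots m_{n-1},\qquad F_{n,N}=f_n\circ\dots\circ f_{N-1}.$$
We start from $Z_0=1$. Given $\xi$, individuals reproduce independently, those of generation $n$ according to $\xi_n$. We write $\P_\xi$, $\E_\xi$, $\Ll_\xi$ for probability, expectation and law given $\xi$. The number $Z_{n,N}$ of descendants at time $N$ of one individual living at time $n$ has generating function $F_{n,N}$. The martingale $W_n=Z_n/M_n$ converges a.s.\ to a limit $W$.

Let $q=q(\xi)$ be the extinction probability, $q_n=q(T^n\xi)$ and $p_n=1-q_n$, so that $q_n=f_n(q_{n+1})$. A measure is \emph{degenerate} if it is a point mass. Our standing assumption is
\begin{equation}\tag{H}\label{H}
0<\mu:=\E\log m_0<\infty,\qquad q<1\ \text{a.s.},\qquad \P(\xi_0\text{ is not degenerate})>0 .
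\end{equation}
The first condition is the hypothesis of \cite{DGK}. The other two only exclude almost sure extinction and the deterministic case $Z_n=M_n$.

Define $c_n=c_n(\xi)$ by
\begin{equation}\label{cn}
F_{0,n}(r_n)=\frac{1+q}2,\qquad r_n=1-\frac1{c_n}.
\end{equation}
These are Seneta--Heyde constants: the limit
$$U=\lim_{n\to\infty}Z_n/c_n$$
exists a.s., is finite, and is positive on the event of survival. The existence of such constants is due to Tanny \cite{T78}; we reprove it in Theorem \ref{norming}. The regularity of $U$ is governed by
$$\alpha=-\frac1\mu\,\E\log f_0'(q_1),$$
which may be infinite. For $s=k+\sigma$ with an integer $k\ge0$ and $0\le\sigma<1$, the class $C^s$ consists of the $k$ times continuously differentiable functions whose $k$th derivative is locally H\"older of order $\sigma$.

\begin{theorem}\label{main}
Assume \eqref{H}. Then $\alpha>0$, and for a.e.\ $\xi$
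$$\Ll_\xi(U)=q(\xi)\delta_0+u(x)\,dx,$$
where $u=u_\xi$ vanishes on $(-\infty,0]$ and has the following properties.
\begin{enumerate}[(i)]
\item $u$ is continuous and strictly positive on $(0,\infty)$.
\item The function $xu(x)$ belongs to $C^s(\R)$ for every $s<\alpha$ and for no $s>\alpha$. Moreover, $\log\P_\xi(0<U\le x)/\log x\to\alpha$ as $x\downarrow0$.
\item If $\beta>1$ and $0<\E_\xi W^\beta<\infty$ a.s., then $u\in C^s(0,\infty)$ for every $s<\alpha+2(\beta-1)$.
\end{enumerate}
If $\P(W>0)>0$, then $W=L(\xi)U$ with $0<L(\xi)<\infty$ a.s., so the same statements hold for $W$.
\end{theorem}

By \cite[Theorem 1.1]{HL}, the moment condition in (iii) holds if $\E\log\E_\xi(Z_1/m_0)^\beta<\infty$. If this is so for all $\beta$, or if $\alpha=\infty$, the density is infinitely differentiable on $(0,\infty)$. The left tail exponent in (ii) goes back to Dubuc \cite{Dubuc} for Galton--Watson processes and to Hambly \cite{Hambly}, under additional assumptions, for random environments. We make no claim about the endpoint values of $s$.

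From \cite{Kaplan,DGK} we take the plan of proving that the derivative of a Fourier transform is integrable. From \cite{DGK} we also take the use of times at which the shifted environment is well behaved. Since $U$ need not have a finite mean, we insert a factor $e^{-U}$ and study
\begin{equation}\label{Phi}
\Phi_N(t)=\E_\xi\Big[\frac{Z_N}{c_N}\,r_N^{Z_N}e^{itZ_N/c_N}\Big],\qquad
\Phi(t)=\lim_{N\to\infty}\Phi_N(t)=\E_\xi\big[Ue^{-U}e^{itU}\big].
\end{equation}
Exponential weights of this kind are familiar for Galton--Watson processes, see e.g.\ \cite{FW}. A monotonicity property of the $c_n$ replaces slow variation and makes our bounds uniform in $N$. For part (iii) we split the process at the generation where $M_N$ is almost $t^2$, rather than $t$, and use analyticity. This is the source of the factor $2$.

\section{Further results}

We first state that the exponent in Theorem \ref{main}(iii) is optimal.

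\begin{theorem}\label{sharp}
Let $0<\alpha<\infty$ and $\beta>1$. There is an i.i.d.\ environment satisfying \eqref{H}, with this value of $\alpha$, with $m_0=2$ and with $\sum_kk^\beta\xi_0(k)$ bounded, such that for a.e.\ $\xi$ and every $s>\alpha+2(\beta-1)$ the density of $W$ is not of class $C^s$ in any neighbourhood of $1$.
\end{theorem}

Taking $\beta$ close to $1$, we see that under \eqref{H} alone the exponent $\alpha$ cannot be improved even away from the origin.

Next we turn to the local limit theorem. Fix a compact interval $I\subset(0,\infty)$. If $\Ll_\xi(Z_n)$ is carried by a residue class $\Lambda$ modulo $D\ge1$, put
$$\Delta_n(D)=\sup\Big\{\Big|\frac{c_n}{D}\,\P_\xi(Z_n=k)-u\Big(\frac k{c_n}\Big)\Big|:\ k\in\Lambda,\ \frac k{c_n}\in I\Big\}.$$
Let $D_n$ be the span of $\Ll_\xi(Z_n)$, that is, the greatest common divisor of the differences of its support points. It is positive for large $n$. Let $d$ be the greatest common divisor of all $x-y$ with $\P(\xi_0(x)\xi_0(y)>0)>0$. Almost surely each $\xi_n$, and hence each $\Ll_\xi(Z_n)$, is carried by one class modulo $d$. Finally, let
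$$\kappa(\xi_0)=\inf\big\{1-\xi_0\big(a(r+d\Z)\big):\ a,r\in\Z,\ a\ge2\big\}.$$
For $d=1$ this measures how far $\xi_0$ is from living on the multiples of some $a\ge2$.

\begin{theorem}\label{llt}
Assume \eqref{H}.
\begin{enumerate}[(a)]
\item For every $I$, $\Delta_n(D_n)\to0$ in probability.
\item We have $\Delta_n(d)\to0$ a.s.\ for every $I$ if and only if $n^{-1}\log\kappa(\xi_n)\to0$ a.s.
\end{enumerate}
\end{theorem}

The condition in (b) follows from $\E\log\kappa(\xi_0)>-\infty$, and for i.i.d.\ environments it is equivalent to it. It always holds in a constant environment, where the result is due to Dubuc and Seneta \cite{DS}. A local limit theorem for varying environments of critical type is proved in \cite{XZ}.

The assumption $\mu<\infty$ cannot be dropped.

\begin{theorem}\label{singular}
Let $\xi$ be i.i.d.\ with $m_0<\infty$ a.s., $\E\log^-m_0<\infty$ and $\E\log^+m_0=\infty$. Suppose that the variance of $\xi_0$ is at most $Cm_0$ for a constant $C$, and is positive with positive probability. Then for a.e.\ $\xi$ we have $\E_\xi W=1$, and $\Ll_\xi(W)$ has no atom in $(0,\infty)$ and is carried by a set of Hausdorff dimension zero.
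\end{theorem}

\begin{remark}
Consider i.i.d.\ Poisson offspring laws with $\E\log^-m_0<\infty$ and $\E\log m_0>0$. By Theorems \ref{main} and \ref{singular}, $W$ has a density on $(0,\infty)$ if and only if $\E\log m_0<\infty$. Some restriction on the variance is needed in Theorem \ref{singular}: for geometric laws on $\{1,2,\dots\}$, $W$ is exponential whenever $M_n\to\infty$.
\end{remark}

Parts (i) and (ii) of Theorem \ref{main} rest on the next two theorems.

\begin{theorem}\label{norming}
Assume \eqref{H}. Then $\alpha>0$, and the following holds for a.e.\ $\xi$.
\begin{enumerate}[(a)]
\item $\log p_n=o(n)$ and $\log c_n\sim\mu n$.
\item The ratio $A_{n,N}=c_N(\xi)/c_{N-n}(T^n\xi)$ is nondecreasing in $N\ge n$ and has a finite limit $A_n$. Moreover, $\log A_{n,n}\sim\log A_n\sim\mu n$.
\item $Z_n/c_n\to U<\infty$ a.s., $\P_\xi(U=0)=q$, and
\begin{equation}\label{rec}
U=\frac1{A_n}\sum_{i=1}^{Z_n}U_i,
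\end{equation}
where under $\P_\xi$ the $U_i$ are independent, independent of $Z_n$, and have law $\Ll_{T^n\xi}(U)$.
\item The support of $\Ll_\xi(U)$ is $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{decay}
Assume \eqref{H} and let $0<s<\alpha$, $0<\eta<1$. For a.e.\ $\xi$ there is $t_0$ such that
$$|\Phi_N(t)|\le|t|^{-1-s}\qquad\text{whenever } t_0\le|t|\le c_N^{1-\eta}.$$
In particular, $|\Phi(t)|\le|t|^{-1-s}$ for $|t|\ge t_0$.
\end{theorem}

We shall often use two standard consequences of the ergodic theorem. For a set $B$ of environments, call $n$ a \emph{$B$-time} if $T^n\xi\in B$.

\begin{lemma}\label{erg}
(a) Let $X=X(\xi)$ be real valued, and let $X\circ T-X$ be bounded on one side by an integrable function. Then $\E[X\circ T-X]=0$ and $X(T^n\xi)=o(n)$ a.s.

(b) If $\P(B)>0$, then a.s.\ the ratio of consecutive $B$-times tends to $1$. Hence, if $\log b_n\sim\mu n$, the first $B$-time $n$ with $b_n\ge t$ satisfies $\mu n\sim\log t$ as $t\to\infty$.
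\end{lemma}

\begin{proof}
The sequence $(X\circ T^n-X)/n$ tends a.s.\ to $\E[X\circ T-X]\in[-\infty,\infty]$, and it tends to $0$ in probability. This gives (a). For (b), the $i$th $B$-time is asymptotic to $i/\P(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for (iii)]
The function $\Phi$ is the Fourier transform of the finite measure $xe^{-x}\P_\xi(U\in dx)$. By Theorem \ref{decay}, $|t|^s\Phi(t)$ is integrable for $0\le s<\alpha$. So this measure has a density in $C^s(\R)$ for all $s<\alpha$. This gives the existence of $u$, its continuity on $(0,\infty)$, and $xu(x)\in C^s(\R)$.

To prove positivity, choose $n$ and $k\ge2$ with $\P_\xi(Z_n=k)>0$. Let $u_n=u_{T^n\xi}$, and let $\nu$ be the law of $U_1+\dots+U_{k-1}$ in \eqref{rec}. The density of $A_nU$ is a.e.\ at least
$$\P_\xi(Z_n=k)\int u_n(y-x)\,\nu(dx).$$
By Theorem \ref{norming}(d), $\nu$ has support $[0,\infty)$ and the open set $\{u_n>0\}$ is dense in $(0,\infty)$. Hence the integral is positive for all $y>0$. It is lower semicontinuous in $y$ by Fatou's lemma. As $u$ is continuous, (i) follows.

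If $xu(x)\in C^s(\R)$ with $s>0$, then $xu(x)=O(x^s)$ at $0$, because the function vanishes to the left of $0$. Thus $\P_\xi(0<U\le x)=O(x^s)$. To finish (ii) it therefore suffices to show, for $\alpha<\infty$, that
$$\P_\xi(0<U\le x)\ge x^{\alpha+o(1)}.$$
Choose $b$ such that $B=\{\xi:\P_\xi(0<U\le b)\ge1/b\}$ has positive probability, and let $n$ be the first $B$-time with $A_n\ge b/x$. Consider the event that exactly one summand in \eqref{rec} is nonzero and that it is at most $b$. It gives
$$\P_\xi(0<U\le x)\ge\frac{F_{0,n}'(q_n)}b=\frac1b\prod_{j<n}f_j'(q_{j+1})=e^{-\alpha\mu n+o(n)}=x^{\alpha+o(1)}.$$

For the last assertion we argue as in \cite[Remark 1]{DGK}. The event $\{\P_\xi(W>0)>0\}$ is shift invariant, so it has probability one if $\P(W>0)>0$. On $\{W>0\}$ the process survives, so $0<U<\infty$ and $c_n/M_n\to W/U$. Since $c_n/M_n$ depends only on $\xi$, its limit is a number $L(\xi)\in(0,\infty)$, and $W=L(\xi)U$.
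\end{proof}

Theorems \ref{norming} and \ref{decay} are proved in Sections \ref{s:norm} and \ref{s:decay}. Theorem \ref{main}(iii) and Theorem \ref{sharp} are proved in Section \ref{s:away}.

\section{Proof of Theorem \ref{norming}}\label{s:norm}

We use the functions
$$g_n(v)=\frac{1-f_n(1-p_{n+1}v)}{p_n},\quad 0\le v\le1,\qquad G_{n,N}=g_n\circ\dots\circ g_{N-1}.$$
They describe the individuals with an infinite line of descent, as in \cite{T77,T78}. Each $g_n$ is a concave increasing bijection of $[0,1]$, so $g_n(v)\ge v$. Also
\begin{equation}\label{conj}
1-F_{n,N}(1-p_Nv)=p_nG_{n,N}(v).
\end{equation}
We have $g_0'(0)=m_0p_1/p_0\ge1$ and $g_0'(1)=f_0'(q_1)p_1/p_0\le1$. The first inequality allows us to apply Lemma \ref{erg}(a) to $\log p_0$. We get $\log p_n=o(n)$ and
\begin{equation}\label{gmeans}
\E\log g_0'(0)=\mu,\qquad \E\log g_0'(1)=-\alpha\mu .
\end{equation}
As $\mu>0$, with positive probability $g_0$ is not the identity. On that event $g_0(v)>v$ for $0<v<1$, and $g_0'(1)<1$. In particular $\alpha>0$.

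\begin{proof}[Proof of (a)]
Put $h_{n,N}=G_{n,N}^{-1}(1/2)$ and $h_N=h_{0,N}$. By \eqref{cn} and \eqref{conj}, $c_N=1/(p_Nh_N)$. Since $h_n=g_n(h_{n+1})$, concavity gives
\begin{equation}\label{hratio}
\frac{g_n(v)}v\le\frac{h_n}{h_{n+1}}\le g_n'(0)\qquad\text{if } h_{n+1}\le v .
\end{equation}
Taking $v=1/2$ shows that $h_n\to0$. So \eqref{hratio} holds for each fixed $v>0$ and all large $n$. By monotone convergence, $\E\log(g_0(v)/v)\uparrow\mu$ as $v\downarrow0$. The ergodic theorem now gives $\log(1/h_n)\sim\mu n$.
\end{proof}

\begin{proof}[Proof of (b)]
We have $A_{n,N}=h_{n,N}/h_N\ge1$. The function $g_N^{-1}$ is convex and vanishes at $0$, so $g_N^{-1}(v)/v$ is nondecreasing. Therefore
$$A_{n,N+1}=\frac{g_N^{-1}(h_{n,N})}{g_N^{-1}(h_N)}\ge A_{n,N}.$$
Next, $A_{n,N}=\prod_{j<n}A_{1,N-j}(T^j\xi)$ and $A_{N,N}=1/(2h_N)$. By stationarity, \eqref{hratio} and \eqref{gmeans},
$$\sum_{l=1}^N\E\log A_{1,l}=\E\log\frac1{2h_N}\le N\mu .$$
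Monotone convergence gives $\E\log A_1\le\mu$. Thus $A_n=\prod_{j<n}A_1(T^j\xi)$ is finite and $\lim n^{-1}\log A_n\le\mu$. Since $A_n\ge A_{n,n}=1/(2h_n)$, (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
By \eqref{cn}, $f_n(r_{n+1})=r_n$. Hence $r_n^{Z_n}$ is a bounded martingale, as in Heyde's argument \cite{Heyde}. Since $c_n\to\infty$, we get $Z_n/c_n\to U\in[0,\infty]$ and $\E_\xi e^{-U}=(1+q)/2$. Splitting $Z_N$ according to the ancestors at time $n$ and using (b) gives \eqref{rec}.

Let $x(\xi)$ be either $\P_\xi(U=0)$ or $\P_\xi(U<\infty)$. Then $x\ge q$, and $x(\xi)=f_0(x(T\xi))$ by \eqref{rec}. So $v=(1-x)/p_0\in[0,1]$ satisfies $v(\xi)=g_0(v(T\xi))\ge v(T\xi)$. By stationarity and ergodicity, $v$ is a constant, and it is a.s.\ fixed by $g_0$. Hence $v\in\{0,1\}$, that is, $x\in\{1,q\}$. Since
$$\P_\xi(U=0)\le\frac{1+q}2\le\P_\xi(U<\infty),$$
the first probability is $q$ and the second is $1$.
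\end{proof}

\begin{proof}[Proof of (d)]
Let $k_n^-=\min\supp\xi_n$. Let $k_n^+$ be the least point of $\supp\xi_n$ above $m_n$, or $m_n$ if $\xi_n$ is degenerate. The numbers $K_n^\pm=k_0^\pm\cdots k_{n-1}^\pm$ are possible values of $Z_n$. By \eqref{H}, $\E\log k_0^-<\mu<\E\log k_0^+$, so $K_n^-/A_n\to0$ and $K_n^+/A_n\to\infty$.

Write $S(\xi)$ for the support of $\Ll_\xi(U)$. For a suitable $b$ there are infinitely many $n$ for which $S(T^n\xi)$ contains a point $y_n\in[1/b,b]$. By \eqref{rec}, $K_n^-y_n/A_n\in S(\xi)$, so $0\in S(\xi)$ a.s. Then also $0\in S(T^n\xi)$, and \eqref{rec} shows that $jy_n/A_n\in S(\xi)$ for $0\le j\le K_n^+$. These points are dense in $[0,\infty)$.
\end{proof}

\section{Decay of $\Phi_N$}\label{s:decay}

The exponent $\alpha$ enters through the following lemma.

\begin{lemma}\label{key}
Let $0<s<\alpha$. There is a constant $\gamma\in(0,\mu)$ such that, for a.e.\ $\xi$ and all large $n$,
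\begin{equation}\label{Fprime}
F_{0,n}'(1-e^{-2\gamma n})\le e^{-s\mu n},
\end{equation}
and, for all $N\ge n$ and $\theta\in\R$,
\begin{equation}\label{impl}
|F_{n,N}(e^{i\theta})|\le1-e^{-\gamma n}\quad\Longrightarrow\quad|\Phi_N(c_N\theta)|\le e^{-s\mu n}/c_n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gmeans} and monotone convergence we can choose $y\in(0,1)$, and then $\eta\in(0,1)$, such that
$$(1-\eta)\,\E\log g_0'(y)+\eta\mu<-s\mu .$$
Let $b=\E\log(g_0(y)/y)\in(0,\mu]$ and $0<\gamma<\eta b/2$. Put $v=e^{-2\gamma n}$ and $l=\lfloor(1-\eta)n\rfloor$.

For large $n$ we have $G_{l,n}(v)\ge y$. Otherwise $G_{j,n}(v)<y$ for all $l\le j\le n$, and concavity would give
$$G_{l,n}(v)\ge v\prod_{l\le j<n}\frac{g_j(y)}y=e^{(\eta b-2\gamma)n+o(n)}>1 .$$
Hence $G_{j,n}(v)\ge y$ for all $j\le l$. By \eqref{conj} and the chain rule,
$$F_{0,n}'(1-v)\le F_{0,n}'(1-p_nv)=\frac{p_0}{p_n}G_{0,n}'(v)\le\frac1{p_n}\prod_{j<l}g_j'(y)\prod_{l\le j<n}g_j'(0).$$
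The ergodic theorem and $\log p_n=o(n)$ now yield \eqref{Fprime}.

For \eqref{impl}, let $z=r_Ne^{i\theta}$, so that $\Phi_N(c_N\theta)=c_N^{-1}zF_{0,N}'(z)$. Since $F_{n,N}(r_N)=r_n$, convexity gives
$$c_N^{-1}|F_{n,N}'(z)|\le(1-r_N)F_{n,N}'(r_N)\le1-r_n=1/c_n .$$
Also $|F_{n,N}(z)-F_{n,N}(e^{i\theta})|\le1-F_{n,N}(r_N)=1/c_n$. Under the hypothesis of \eqref{impl} we thus have $|F_{n,N}(z)|\le1-e^{-2\gamma n}$ for large $n$. It remains to write $F_{0,N}'(z)=F_{0,n}'(F_{n,N}(z))F_{n,N}'(z)$ and to use \eqref{Fprime}.
\end{proof}

The next lemma is a version of \cite[Lemma 3]{DGK} that is uniform in $N$.

\begin{lemma}\label{quad}
There are constants $c>0$, $N_0$ and a set $B$ with $\P(B)>0$ such that
$$|F_{0,N}(e^{it/c_N})|\le1-ct^2\qquad\text{for }\xi\in B,\ N\ge N_0,\ |t|\le c .$$
\end{lemma}

\begin{proof}
Let $Z_N'$, $U'$ be independent copies of $Z_N$, $U$ under $\P_\xi$. By Theorem \ref{norming}(d), $\P_\xi(1<|U-U'|<2)>0$. By weak convergence there are $\rho>0$, $N_0$ and a set $B$ of positive probability on which
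$$\P_\xi(1<|Z_N-Z_N'|/c_N<2)\ge\rho\qquad\text{for all }N\ge N_0 .$$
For $|t|\le1/2$ we get $1-|F_{0,N}(e^{it/c_N})|^2=\E_\xi[1-\cos(t(Z_N-Z_N')/c_N)]\ge\rho t^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By symmetry let $t>0$. Take $s'\in(s,\alpha)$ and the corresponding $\gamma$ from Lemma \ref{key}. Let $n$ be the first $B$-time with $A_{n,n}\ge t/c$. Then $\mu n\sim\log t$, and so $t/A_n=e^{o(n)}$. If $t$ is large and $c_N^{1-\eta}\ge t$, then $N\ge n+N_0$. Write
$$\frac t{c_N}=\frac{t'}{c_{N-n}(T^n\xi)},\qquad t'=\frac t{A_{n,N}}\in\Big[\frac t{A_n},\,c\Big],$$
where we used Theorem \ref{norming}(b). Lemma \ref{quad}, applied to $T^n\xi$, gives for large $t$
$$|F_{n,N}(e^{it/c_N})|\le1-c(t/A_n)^2\le1-e^{-\gamma n}.$$
By \eqref{impl}, $|\Phi_N(t)|\le e^{-s'\mu n}/c_n=t^{-1-s'+o(1)}$, uniformly in $N$.
\end{proof}

\section{Smoothness away from the origin}\label{s:away}

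In this section $\P(W>0)>0$, so that $W=L(\xi)U$. Put $\psi_n(t)=\E_{T^n\xi}e^{itW}$. Then
$$\psi_n(t/M_n)=F_{n,N}(\psi_N(t/M_N)),$$
and $\E_\xi W\le1$ by Fatou's lemma. By Lemma \ref{quad} there are $c>0$ and a set $B$ of positive probability on which $|\psi_0(t)|\le1-ct^2$ for $|t|\le c$. We may replace $B$ by any subset of positive probability.

Fix $\chi\in C_c^\infty(0,\infty)$, $0<\eps<1/2$ and $0<\delta\le\eps/4$. For large $t$, let $N$ be the first $B$-time with $M_N\ge t^{2-\eps}$. Put $M=M_N=t^{2-\eps+o(1)}$, $z_t=\psi_N(t/M)$ and
$$I(t)=\E_\xi[\chi(W)e^{itW}],\quad J(t)=\E_{T^N\xi}[\chi(W/M)e^{itW/M}],\quad\tau(t)=\P_{T^N\xi}(W/M>t^{-\delta}).$$

\begin{lemma}\label{linear}
For a.e.\ $\xi$, every $0<s<\alpha$ and every $k$ we have, as $t\to\infty$, $|F_{0,N}'(z_t)|\le Mt^{-1-s}$ and
$$I(t)=F_{0,N}'(z_t)J(t)+O\big(M\tau(t)\,t^{-1-s-\eps/2}\big)+O(t^{-k}).$$
\end{lemma}

\begin{proof}
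Let $\mathcal D$ and $\mathcal D_0$ be the closed discs with centre $z_t$ and radii $t^{\eps-\delta}/M$ and $3t^\delta/M$. Since $1-|z_t|\ge c(t/M)^2=t^{\eps+o(1)}/M$, both lie in the open unit disc for large $t$.

Let $n\le N$ be the first $B$-time with $M_n\ge t/c$. Then $M_n=t^{1+o(1)}$ and $1-|\psi_n(t/M_n)|\ge t^{o(1)}$. On the unit disc $|F_{n,N}'|\le M/M_n$. So for $z\in\mathcal D$,
$$|F_{n,N}(z)-\psi_n(t/M_n)|\le t^{\eps-\delta}/M_n\le t^{-1/2},$$
and therefore $1-|F_{n,N}(z)|\ge e^{o(n)}$. The chain rule and \eqref{Fprime}, used with an exponent slightly larger than $s$, give $|F_{0,N}'|\le Mt^{-1-s}$ on $\mathcal D$. By Cauchy's estimate and $2\delta-\eps\le-\eps/2$,
\begin{equation}\label{cauchy}
F_{0,N}'(z)=F_{0,N}'(z_t)+O(Mt^{-1-s-\eps/2}),\qquad z\in\mathcal D_0 .
\end{equation}

For real $y$ write $\psi_N((t+y)/M)=\psi^{\le}(y)+\psi^{>}(y)$, splitting the expectation according to whether $W/M\le t^{-\delta}$ or not. Then $|\psi^>|\le\tau(t)\le t^\delta/M$. The function $\psi^\le$ is entire, and for complex $|\zeta|\le t^\delta$ we have $|\psi^\le(\zeta)-\psi^\le(0)|\le2|\zeta|/M$. Thus $\psi^\le(\zeta)\in\mathcal D_0$, so $H=F_{0,N}\circ\psi^\le$ is analytic and bounded by $1$ on $\{|\zeta|\le t^\delta\}$. For real $|y|\le t^\delta$ we also have $\psi_N((t+y)/M)\in\mathcal D_0$, and \eqref{cauchy} gives
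\begin{equation}\label{expand}
\psi_0(t+y)=H(y)+F_{0,N}'(z_t)\psi^>(y)+O\big(M\tau(t)\,t^{-1-s-\eps/2}\big).
\end{equation}

Write $\chi(x)=\int\hat\chi(y)e^{ixy}dy$. The function $\hat\chi$ decreases rapidly, and all its moments are zero because $\chi$ vanishes near $0$. For large $t$,
$$I(t)=\int\hat\chi(y)\psi_0(t+y)\,dy,\qquad J(t)=\int\hat\chi(y)\psi^>(y)\,dy .$$
We integrate \eqref{expand} against $\hat\chi$ over $|y|\le t^\delta/2$. The omitted parts of $I(t)$ and of $F_{0,N}'(z_t)J(t)$ are $O(t^{-k})$. On the range of integration, $H$ differs from its Taylor polynomial of degree $j-1$ by at most $2(|y|t^{-\delta})^j$. This polynomial has coefficients bounded by $1$, and its integral against $\hat\chi$ over $\R$ is zero. So $H$ contributes $O(t^{-j\delta})$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Shrink $B$ so that $\E_\xi W^\beta$ is bounded on it. Then $\tau(t)=O(M^{-\beta}t^{\beta\delta})$. For large $t$ we have $|J(t)|\le\tau(t)\sup|\chi|$. By Lemma \ref{linear}, for all $s<\alpha$,
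$$I(t)=O\big(t^{-1-s-(2-\eps)(\beta-1)+\beta\delta}\big).$$
As $\eps$ and $\delta$ are arbitrarily small, $|t|^{s'}I(t)$ is integrable for all $0\le s'<\alpha+2(\beta-1)$. Hence the product of $\chi$ and the density of $W$ is in $C^{s'}$, for every $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We arrange that a single exceptionally large family reproduces, near the point $1$, the singularity that the density has at $0$.

\emph{Step 1: the environment.}
For a large integer $b$ there is a law $\nu_0$ with support $\{1,2,b\}$, mean $2$ and $\nu_0(1)=2^{-\alpha}$. For a large integer $R$, obtain $\nu_R$ from $\nu_0$ by placing mass
$$a_j=2^{-\beta j}/R$$
at $2^j$ for each integer $j\in[3R/4,R]$, and adjusting the masses at $2$ and $b$ to keep the total mass and the mean. Take $R_1$ large and $R_{i+1}=2^{R_i}$. Let the $\xi_n$ be i.i.d., equal to $\nu_{R_i}$ with probability $1/R_i$, $i\ge1$, and to $\nu_0$ otherwise.

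Then $m_0=2$, $q=0$, $f_0'(0)=2^{-\alpha}$ and $\sum_kk^\beta\xi_0(k)\le b^\beta+1$. Let $\beta'=\min(\beta,2)$. The von Bahr--Esseen inequality gives $\E_\xi|W_{n+1}-W_n|^{\beta'}\le C2^{-n(\beta'-1)}$. So, uniformly in $\xi$,
\begin{equation}\label{unif}
\E_\xi|W-W_n|\le C2^{-n(1-1/\beta')},\qquad\psi_0'(y)=i+O(|y|^{\beta'-1}).
\end{equation}

Fix an integer $\Gamma$ with $\Gamma(1-1/\beta')>1+2\beta$. For $R=R_i$, let $E_i$ be the following event: exactly one of $\xi_0,\dots,\xi_{\Gamma R}$ equals $\nu_R$, its index $l$ lies in $[3R/4,R-1]$, and none of them equals $\nu_{R_{i'}}$ with $i'>i$. On $E_i$ the other laws in this range are supported in $[1,R]$. We have $\P(E_i)\to e^{-\Gamma}/4$, and $\limsup E_i$ is a tail event. So a.s.\ infinitely many $E_i$ occur. We fix a typical $\xi$ and let $i\to\infty$ along these indices.

\emph{Step 2: computing $J$ and $\tau$.}
Let $\chi$ be real, supported in $(2/3,3/2)$ and equal to $1$ near $1$. Let $\eps<1/40$, $\delta=\eps/(4\beta)$ and $\lambda=2^{(1-2\eps)l/2}$, and consider $t\in[\lambda^{1-\eps},\lambda^{1+\eps}]$. Then $t\le2^{(1-\eps)l/2}$, $M=2^N$ and $(1-4\eps)l\le N<l$. We claim that, uniformly in such $t$,
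\begin{equation}\label{Jtau}
J(t)=2^{l-N}a_{l+1}e^{it}\big(1+O(t^{-\eps/2})\big),\qquad\tau(t)=O\big(2^{l-N}a_{l+1}t^{\beta\delta}\big).
\end{equation}

Follow the progeny of one individual living at time $N$. The variable $V=\lim_nZ_{N,n}/2^n$ has the law of $W/M$ under $\P_{T^N\xi}$. Call an event negligible if its probability is $O(2^{-6\beta R/5})$. By \eqref{unif}, outside a negligible event $V$ is within $2^{-R}$ of $V'=Z_{N,\Gamma R}/2^{\Gamma R}$.

Call the family of an individual of generation $l$ large if it has more than $b$ members. Since $\E_\xi Z_{N,l}^2\le(1+R)4^{l-N}$, the expected number of pairs of large families is at most
$$(1+R)4^{l-N}\Big(\sum_ja_j\Big)^2\le(1+R)2^{8\eps R-3\beta R/2}=O(2^{-6\beta R/5}).$$
So having two large families is negligible. The probability of having exactly one, of size $2^j$, is $2^{l-N}a_j+O(2^{-6\beta R/5})$.

If all offspring laws of a process have mean $2$ and support in $[0,R]$, then its martingale satisfies
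\begin{equation}\label{mgf}
\E e^{\theta W_n}\le e^{\theta+4R\theta^2},\qquad|\theta|\le1/(2R).
\end{equation}
This follows by induction on $n$, since an offspring variable $Y$ has $\E e^{\theta Y}\le e^{2\theta+2R\theta^2}$ for $|\theta|\le1/R$. Deleting the large families makes the offspring law at time $l$ stochastically smaller than $\nu_0$. So by \eqref{mgf}, outside a negligible event the individuals not descended from a large family contribute at most $2^{-l/2}$ to $V'$. A large family of size $2^j$ contributes $2^{j-l-1}$ times the average of $2^j$ independent variables satisfying \eqref{mgf}. By Chernoff's bound this average is within $R^22^{-j/2}$ of $1$, except with probability $2e^{-R^3/16}$.

Thus, outside a negligible event, either there is no large family and $V=O(2^{-l/2})$, or there is exactly one, of some size $2^j$, and
$$V=2^{j-l-1}\big(1+O(R^22^{-j/2})\big)+O(2^{-l/2}).$$
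Then $\chi(V)\ne0$ only if $j=l+1$, and in that case $\chi(V)e^{itV}=e^{it}+O(R^22^{-\eps l/2})$. Also $V>t^{-\delta}$ forces $2^{j-l}\ge t^{-\delta}$. Since $a_{l+1}\ge2^{-\beta R}/R$, this proves \eqref{Jtau}.

\emph{Step 3: conclusion.}
Put $\Psi(t)=\E_\xi[We^{itW}]$ and $\omega=2^la_{l+1}=\lambda^{-2(\beta-1)/(1-2\eps)+o(1)}$. By the chain rule and \eqref{unif},
$$\Psi(t)=M^{-1}F_{0,N}'(z_t)\big(1+O((t/M)^{\beta'-1})\big).$$
Insert this and \eqref{Jtau} into Lemma \ref{linear}, with $s$ close to $\alpha$. For some $\rho>0$ we obtain
\begin{equation}\label{copy}
e^{-it}I(t)=\omega\big(\Psi(t)+O(|t|^{-1-\alpha-\rho})\big),\qquad\lambda^{1-\eps}\le|t|\le\lambda^{1+\eps},
\end{equation}
where negative $t$ are covered by conjugation.

Let $k$ be large. Choose $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$ on $[0,\infty)$, $\varphi=1$ on $[0,1]$, and $\int x^j\varphi(x)\,dx=0$ for $0\le j\le k$. This is possible because $\varphi$ is unrestricted on $(-\infty,0)$. Then $\hat\varphi$ decreases rapidly and is $O(|y|^{k+1})$ at $0$. Put $t=\lambda y$ in \eqref{copy} and integrate against $\hat\varphi(y)$. The values $|y|\notin[\lambda^{-\eps},\lambda^\eps]$ contribute $O(\lambda^{-\eps k})$, so
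$$\E_\xi\big[\chi(W)\varphi(\lambda(W-1))\big]=\omega\Big(\E_\xi[W\varphi(\lambda W)]+O(\lambda^{-1-\alpha-\rho})\Big)+O(\lambda^{-\eps k}).$$
By the left tail asymptotics in Theorem \ref{main}(ii),
$$\E_\xi[W\varphi(\lambda W)]\ge\E_\xi[W;\,W\le1/\lambda]\ge\lambda^{-1-\alpha+o(1)}.$$
Hence, for $k$ large enough, the left side of the previous display is at least $\omega\lambda^{-1-\alpha+o(1)}$. If the density is of class $C^s$ near $1$ and $k\ge s$, Taylor's formula shows that the same quantity is $O(\lambda^{-1-s})$. Therefore $s\le\alpha+2(\beta-1)/(1-2\eps)$. Now let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{llt}}

Fix $s\in(0,\alpha)$, take $\gamma$ from Lemma \ref{key}, and put $\eta=\gamma/(8\mu)$.

\begin{lemma}\label{arcs}
For a.e.\ $\xi$ the following holds. Let $N\to\infty$ along any sequence, let $\ell=\ell(N)=o(N)$, and let $D=D(N)$ be bounded, with $\Ll_\xi(Z_N)$ carried by one class modulo $D$. Suppose that for large $N$
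\begin{equation}\label{star}
\min_{N-\ell\le n\le N}|F_{n,N}(e^{i\theta})|\le1-e^{-\gamma N/2}\qquad\text{whenever }c_N^{-\eta}\le|\theta|\le\pi/D .
\end{equation}
Then $\Delta_N(D)\to0$.
\end{lemma}

\begin{proof}
For $k$ in the class and $x=k/c_N$, Fourier inversion gives
$$\frac{k\,r_N^k}D\,\P_\xi(Z_N=k)=\frac1{2\pi}\int_{|t|\le\pi c_N/D}\Phi_N(t)e^{-itx}dt,\qquad
xe^{-x}u(x)=\frac1{2\pi}\int_\R\Phi(t)e^{-itx}dt .$$
By Theorem \ref{decay} and dominated convergence, $\int_{|t|\le c_N^{1-\eta}}|\Phi_N-\Phi|\,dt\to0$. On the remaining range, \eqref{star} and \eqref{impl} give $|\Phi_N|\le e^{-(1+s)\mu N+o(N)}$. This range has length $O(c_N)$, so its contribution tends to $0$. Hence the two left sides are uniformly close. Finally, $r_N^ke^{x}\to1$ uniformly for $x\in I$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $D_{n,N}$ be the span of $Z_{n,N}$, with value $0$ if this variable is degenerate. The support of $Z_{n-1,N}$ contains a translate of that of $Z_{n,N}$, so $D_{n-1,N}$ divides $D_{n,N}$. Also $D_{n,N}\ne0$ if $n<N$ and $\xi_n$ is not degenerate. Extend $\xi$ to a two-sided stationary sequence. Then $D_{-l,0}$ is a.s.\ positive and constant for all large $l$.

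A law of span $D\ge1$ has characteristic function bounded in modulus by $1-c\theta^2$ on $|\theta|\le\pi/D$, for some $c>0$. Given $\delta>0$, stationarity thus provides $\ell$ and $c>0$ such that for each $N\ge\ell$, with probability at least $1-\delta$,
$$1\le D_N=D_{N-\ell,N}\le1/c\quad\text{and}\quad|F_{N-\ell,N}(e^{i\theta})|\le1-c\theta^2\ \text{ for }|\theta|\le\pi/D_N .$$
Since $c_N^{-2\eta}=e^{-\gamma N/4+o(N)}$, this event implies \eqref{star} for large $N$. By Lemma \ref{arcs}, $\Delta_N(D_N)$ times the indicator of the event tends to $0$ a.s. As $\delta$ is arbitrary, (a) follows.
\end{proof}

\begin{proof}[Proof of sufficiency in (b)]
Choose finitely many pairs $x_i\ne y_i$ with $\gcd_i(x_i-y_i)=d$, and $c>0$, such that each event $\{\xi_0(x_i)\ge c,\ \xi_0(y_i)\ge c\}$ has positive probability. By Lemma \ref{erg}(b) there is $\ell=o(N)$ such that for every $i$ the window $[N-\ell,N)$ contains an index $j_i$ with $\xi_{j_i}(x_i),\xi_{j_i}(y_i)\ge c$.

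We check \eqref{star} with $D=d$. Suppose that it fails for some $\theta$ and a large $N$. Below, $j$ ranges over $[N-\ell,N]$, and $\delta_N$ denotes various quantities bounded by $e^{-\gamma N/4+o(N)}$, uniformly in $j$ and $\theta$. Let $\theta_j$ be the argument of $F_{j,N}(e^{i\theta})$, and let $\|x\|$ be the distance from $x$ to $2\pi\Z$.

For $0\le r\le1$ we have $1-r\cos x\ge\|x\|^2/\pi^2$. Consequently, if $|z|\le1$, $Y\ge0$ is integer valued and $z'=\E z^Y$, then
$$\E\|Y\arg z-\arg z'\|\le\pi(1-|z'|)^{1/2}.$$
We apply this to $Z_{j,N}$ and, for $j<N$, to the law $\xi_j$. We get
\begin{equation}\label{angles}
\E_\xi\|Z_{j,N}\theta-\theta_j\|\le\delta_N,\qquad\sum_k\xi_j(k)\|k\theta_{j+1}-\theta_j\|\le\delta_N .
\end{equation}

The variable $Z_{j,N}$ has mean $M_N/M_j=e^{o(N)}$ and is nonzero with probability at least $p_j=e^{o(N)}$. By Markov's inequality it takes some value $K_j$, with $1\le K_j\le e^{o(N)}$, with probability $e^{o(N)}$. Here $K_N=1$. By \eqref{angles},
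$$\|K_j\theta-\theta_j\|\le\delta_N,\qquad\|(x_1-y_1)\theta_{j_1+1}\|\le\delta_N .$$
Put $Q=|x_1-y_1|K_{j_1+1}=e^{o(N)}$. Then $\|Q\theta\|\le\delta_N$, so $|\theta-\theta^*|\le\delta_N$ for some $\theta^*\in(2\pi/Q)\Z$. Let $\theta_j^*=K_j\theta^*$, viewed in $\R/2\pi\Z$. Then $\|\theta_j^*-\theta_j\|\le\delta_N$. Since $m_j=e^{o(N)}$, the second bound in \eqref{angles} remains true with $\theta_j^*,\theta_{j+1}^*$ in place of $\theta_j,\theta_{j+1}$. Each nonzero distance in it is now at least $2\pi/Q$. Therefore, for $j<N$,
\begin{equation}\label{Ej}
\xi_j(S_j)\ge1-\delta_N,\qquad\text{where }S_j=\{k\in\supp\xi_j:\ k\theta_{j+1}^*=\theta_j^*\}.
\end{equation}

Let $Q_j$ be the order of $\theta_j^*$. As $S_j$ is not empty, $Q_j$ divides $Q_{j+1}$. As $x_i,y_i\in S_{j_i}$, the number $Q_{j_i+1}$ divides $x_i-y_i$. Hence $Q_{N-\ell}$ divides $d$. On the other hand, the distance from $\theta$ to $(2\pi/d)\Z$ is $|\theta|\ge c_N^{-\eta}>\delta_N$, so $Q_N$ does not divide $d$. Thus there is $j$ such that $Q_j$ divides $d$ and $Q_{j+1}$ does not.

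Let $a\ge2$ be the order of $d\theta_{j+1}^*$, so that $\operatorname{lcm}(d,Q_{j+1})=ad$. For $k\in S_j$ we have $kd\theta_{j+1}^*=d\theta_j^*=0$, so $a$ divides $k$. Any two elements of $S_j$ are congruent modulo $d$ and modulo $Q_{j+1}$, hence modulo $ad$. So $S_j\subset a(r+d\Z)$ for some $r$, and \eqref{Ej} gives $\kappa(\xi_j)\le\delta_N$. This contradicts $\log\kappa(\xi_n)=o(n)$. Hence \eqref{star} holds, and Lemma \ref{arcs} applies.
\end{proof}

\begin{proof}[Proof of necessity in (b)]
Suppose that $\Delta_n(d)\to0$ a.s.\ for $I=[1,2]$. Since $u>0$, there is $c(\xi)>0$ such that for large $n$ the complement of any class modulo $ad$, $a\ge2$, has $\Ll_\xi(Z_n)$-measure at least $c(\xi)$.

If $\kappa(\xi_n)<e^{-2\mu n}$, there are $a\ge2$ and $r$ such that, with probability at least $1-M_ne^{-2\mu n}$, all family sizes in generation $n$ lie in $a(r+d\Z)$. In that case $Z_{n+1}\in a(rZ_n+d\Z)$. This is one fixed class modulo $ad$, because $Z_n$ is fixed modulo $d$. Therefore $\kappa(\xi_n)\ge e^{-2\mu n}$ for all large $n$, and by recurrence $\kappa(\xi_0)>0$ a.s.

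The rest is a case of Tanny's zero-one law \cite{T74}. The variable
$$X=\sup_{n\ge0}\big(-\log\kappa(\xi_n)-2\mu n\big)$$
is finite, and $X\circ T-X\le2\mu$. By Lemma \ref{erg}(a), $0\le-\log\kappa(\xi_n)\le X(T^n\xi)=o(n)$.
\end{proof}

\section{Proof of Theorem \ref{singular}}

We need a classical fact due to Kesten, and include a proof.

\begin{lemma}\label{kesten}
Let $X_n\ge1$ be i.i.d.\ with infinite mean, and let $S_n=X_0+\dots+X_{n-1}$. For every $K\ge1$, a.s.\ infinitely many of the events $B_n=\{X_n>KS_n\}$ occur.
\end{lemma}

\begin{proof}
Let $\ell(x)=\E\min(X_0,x)$. Wald's identity gives $\sum_n\P(S_n<x)\ge x/\ell(x)$, so
$$\sum_n\P(B_n)\ge K^{-1}\E[X_0/\ell(X_0)].$$
The right side is infinite. Otherwise, since $\min(X_0,x)/\ell(x)\le X_0/\ell(X_0)$, dominated convergence would give $1=\E[\min(X_0,x)/\ell(x)]\to0$ as $x\to\infty$. Moreover, $\P(B_n\cap B_{n+1+j})\le\P(B_n)\P(B_j)$. The Kochen--Stone lemma and the Hewitt--Savage law finish the proof.
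\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
We have $n^{-1}\log M_n\to\infty$, so $\Sigma=\sum_{j\ge0}1/M_j$ is finite. Also
$$\Sigma=1+\frac{\Sigma\circ T}{m_0}\le\Big(1+\frac1{m_0}\Big)\,\Sigma\circ T,$$
and Lemma \ref{erg}(a) gives $\log\Sigma(T^n\xi)=o(n)$. The variance assumption yields $\E_\xi(W_{j+1}-W_j)^2\le C/M_{j+1}$. So $W_n\to W$ in $L^2(\P_\xi)$, $\E_\xi W=1$, the law of $W$ is not degenerate, and
$$\E_\xi(W-W_n)^2\le\frac{C\,\Sigma(T^{n+1}\xi)}{M_nm_n}.$$

Fix $K\ge1$. By Lemma \ref{kesten} with $X_n=1+\log^+m_n$, we have $m_n\ge M_n^K$ for all $n$ in an infinite set $\mathcal N$. For large $n\in\mathcal N$, $\E_\xi(W-W_n)^2\le M_n^{-K}$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.
$$\operatorname{dist}(W,M_n^{-1}\Z)\le M_n^{-K/4}\qquad\text{for all large }n\in\mathcal N .$$
Since $M_n\ge e^n$ eventually, the set of reals with this property has Hausdorff dimension at most $4/K$. Intersecting these sets over $K=1,2,\dots$ gives a carrier of dimension zero.

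It remains to exclude atoms; a general criterion is given in \cite{Cohn}. Choose $\rho<1$ such that the set $B$ of environments for which no atom of $W$ has mass above $\rho$ has positive probability. Let $n$ be a $B$-time. Given $Z_n$, the variable $M_nW$ is a sum of $Z_n$ independent variables with law $\Ll_{T^n\xi}(W)$. The Kolmogorov--Rogozin inequality gives, for $x>0$ and $k\ge1$,
$$\P_\xi(W=x)\le\P_\xi(W>0,\ Z_n\le k)+\frac{C'}{\sqrt{(1-\rho)k}},$$
with an absolute constant $C'$. Since $Z_n\to\infty$ on $\{W>0\}$, we may let $n\to\infty$ and then $k\to\infty$ to obtain $\P_\xi(W=x)=0$.
\end{proof}

\end{document}
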